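# Exact results on decorrelation and coarsening in the spiral model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze quenches of the kinetically constrained spiral model without relying on simulations. On an infinite cylinder of any width, and for any value of the control parameter $p$, we prove that every homogeneous unblocked state decorrelates completely. The density tends to an explicit value that differs from $p$ by a term exponentially small in the width. For the empty initial state the convergence is exponential in time. In the jammed phase we also bound the speed of coarsening, uniformly in the size of the sample: the excess free energy cannot decay as $t^{-\nu}$ with $\nu>1/2$. The convergence proof applies to all one-dimensional kinetically constrained spin models, where it establishes a conjecture on relaxation after a quench.

## I. Introduction

Kinetically constrained models produce glassy relaxation from a trivial equilibrium measure and a local rule that forbids some moves [1,2]. Their stationary dynamics is by now well understood. Much less is known after a quench, because the rates can vanish and the evolution preserves no order among configurations.

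The spiral model [3] is a two-dimensional member of this family with a jamming transition at $p_c\simeq0.705$, the threshold of oriented site percolation. Corberi and Cugliandolo [4] simulated its evolution from the empty lattice. They argued from reversibility that unblocked states decorrelate on both sides of $p_c$. Their data suggest that the density tends to $p$, passing the threshold at which slowly cooled blocked states stop. They attributed the slow approach to coarsening strings of vacancies, with an exponent close to $0.16$ at $p_c$ and smaller above it.

Reversibility alone does not imply convergence. A few distant strings can unblock a very atypical background, and they might recede without ever equilibrating it. Convergence has been proved for the East model [5], for the one-spin facilitated Fredrickson–Andersen (FA) model at $p<1/2$ [6], and for general rules, the spiral one included, at small $p$ [7]. Recent non-perturbative results concern oriented rules in their ergodic phase [8]. Convergence throughout the ergodic phase is Conjecture 7.29 of [2], and it has remained open even for the FA chain [9,10]. The quench into a jammed phase is Problem 7.32 of [2].

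In this paper we obtain two non-perturbative results. First, we prove decorrelation and compute the limiting state for every $p$ on infinite cylinders of arbitrary width. The argument combines Hartarsky's spectral gap estimate [11] with an entropy inequality on blocks that grow with time. Logarithmic Sobolev inequalities were used together with finite propagation speed by Holley and Stroock [12]. Here their constant grows like $t$, and the divergence of $\int dt/t$ is enough to conclude. Second, we bound the coarsening rate for $p>p_c$, adapting the strategy of Kohn and Otto [13]. This bound also holds for square samples in the thermodynamic limit. We do not prove convergence when the width is sent to infinity before the time.

## II. Model

Each site $x=(i,j)$ carries a particle, $n_x=1$, or a vacancy, $n_x=0$. Its eight neighbours form four couples:

- NE: $(i,j+1)$, $(i+1,j+1)$;
- ES: $(i+1,j)$, $(i+1,j-1)$;
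- SW: $(i,j-1)$, $(i-1,j-1)$;
- WN: $(i-1,j)$, $(i-1,j+1)$.

The site is *free*, $c_x=1$, if NE or SW is empty and also ES or WN is empty. Otherwise $c_x=0$. Every site has a Poisson clock of rate one. When the clock of a free site rings, $n_x$ is set to 1 with probability $p\in(0,1)$ and to 0 with probability $q=1-p$. A configuration $\eta$ is *unblocked* if each particle can be removed by a finite sequence of allowed flips. Removing a particle never constrains another site, so removals alone suffice.

We take $j$ periodic with period $W\ge3$. The column index $i$ is either periodic with period $N$ (a torus) or runs over $\mathbb Z$ (a cylinder). Three elementary facts will be used.

**(F1)** A site whose two vertical neighbours are occupied is not free. Full columns can therefore be neither created nor destroyed. They are absent from unblocked states, and we exclude them throughout.

**(F2)** If column $i-1$ is empty, a site of column $i$ with a vacancy below it is free. Column $i$ can then be emptied by moving upwards from any of its vacancies.

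**(F3)** The probability that $k$ clocks ring in order within time $t$, along some path of neighbours issued from a given site, is at most $(8t)^k/k!$. This is at most $e^{-k}$ for $k\ge60t$.

The dynamics is reversible for the measure $\pi$ under which the columns are independent Bernoulli($p$) strings, each conditioned not to be full. Its density is

$$\rho_W=\frac{p-p^W}{1-p^W}. \tag{1}$$

Every allowed column has probability at least $\kappa=\min(p,q)^W$. As $W\to\infty$, $\pi$ tends locally to the Bernoulli measure of the plane, which is blocked for $p\ge p_c$ [3].

## III. Observables

Brackets denote averages over histories and initial conditions, and $P_t$ is the semigroup. At a fixed site we consider the density $\rho(t)=\langle n_x(t)\rangle$ and the autocorrelation

$$C(t,t_w)=\langle n_x(t)n_x(t_w)\rangle-\rho(t)\rho(t_w).$$

The persistence $\phi(t,t_w)$ is the probability that $n_x$ does not flip during $[t_w,t]$.

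On a torus, let $f_t$ be the density with respect to $\pi$ of the law at time $t$, for a given initial configuration. The excess free energy per site, in thermal units, and the entropy production are

$$h(t)=\frac{\langle \mathrm{Ent}\,f_t\rangle}{NW},\qquad \sigma(t)=-h'(t)\ge0.$$

Here $\mathrm{Ent}\,f=\pi(f\ln f)-\pi(f)\ln\pi(f)$. We have $h\le h_0:=-\ln\min(p,q)$.

For a set $I$ of columns, the Dirichlet form is $\mathcal D_I(g)=\sum_{x\in I}\pi(c_x\mathrm{Var}_x g)$, where $\mathrm{Var}_x$ is the Bernoulli variance in $n_x$. We drop the subscript when $I$ is the whole lattice. The inequality $(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$ gives

$$4\langle\mathcal D(\sqrt{f_t})\rangle\le NW\sigma(t). \tag{2}$$

Let $S_n(t)$ be the relative entropy with respect to $\pi$ of the marginal on $n$ consecutive columns, again averaged over the initial configuration. Relative entropy with respect to a product measure is superadditive. Hence, for initial laws invariant under horizontal translations,

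$$S_n(t)\le \frac{NW h(t)}{\lfloor N/n\rfloor}. \tag{3}$$

For an event $E$ depending on those columns we also have the standard entropy inequality

$$\mathbb P(\eta(t)\in E)\le\frac{S_n(t)+\ln2}{\ln[1/\pi(E)]}. \tag{4}$$

## IV. Equilibrium relaxation

### A. Finite width: a spectral gap

We use the following theorem of Hartarsky [11]. Consider a kinetically constrained model on an interval of $\mathbb Z$, with site-dependent rules of range at most $R$ and any boundary condition. On each irreducible component, its relaxation time is bounded by a constant depending only on $R$ and $q$.

Numbering our sites column after column produces such a model, with $R<2W$. So there is $\gamma=\gamma(p,W)\in(0,1]$ such that, for every finite interval $I$ of columns (not the whole torus),

$$\pi\big[(g-\Pi_Ig)^2\big]\le\gamma^{-1}\mathcal D_I(g). \tag{5}$$

Here $\Pi_I$ averages with weights $\pi$ over the configurations that can be reached by allowed flips in $I$.

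Take two adjacent intervals, $J$ on the left and $B$ on the right. Let $G$ be the event that some column of $J$ can be emptied by flips in $J$ when all sites outside $J$ are treated as occupied. On $G$, fact (F2) lets us empty everything from that column to the right end of $B$. Two configurations in $G$ that differ only in $B$ are thus connected by flips in $J\cup B$.

It follows that, on $G$, the function $\Pi_{J\cup B}g$ does not depend on the state of $B$. Equation (5) then gives

$$\pi(\mathbf 1_G\mathrm{Var}_Bg)\le\gamma^{-1}\mathcal D_{J\cup B}(g), \tag{6}$$

where the subscript $B$ indicates an average over $B$ alone.

On the cylinder, take $g$ supported in $B$ and let $J$ grow. Then $\pi(G)\to1$, so the infinite system has spectral gap at least $\gamma$. In particular the stationary process is ergodic, and its persistence $\phi_{eq}(\tau)$ tends to zero.

### B. The case $p>p_c$: chains and the plateau

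A *chain* is a sequence of distinct occupied sites with steps $(1,0)$ or $(1,-1)$. An interior site of a chain has a particle in both ES and WN, so it is not free. A chain can therefore be eroded only from its ends.

Let $X_\ell$ be the largest number of disjoint chains that cross $\ell$ given consecutive columns. For $p>p_c$ there are $\theta,b>0$, depending only on $p$, such that for all large $W$,

$$\pi(X_\ell<\theta W)\le e^{-bW}\qquad\text{if }\ell\le\min(N,e^{bW}). \tag{7}$$

To see this, fix $p'\in(p_c,p)$. Chains are oriented percolation paths, and the lattice contains a strip of width proportional to $W$ along their symmetry axis $(2,-1)$. Supercritical oriented percolation fails to cross such a strip over length $\ell$ with probability at most $A\ell e^{-b'W}$, for constants $A,b'>0$. This is the usual consequence of the block construction and the contour estimate [14].

If $X_\ell<\theta W$, Menger's theorem provides fewer than $\theta W$ particles whose removal destroys all crossings. Thinning from $p$ to $p'$ removes them all with probability at least $(1-p'/p)^{\theta W}$, as in [15]. Finally, conditioning the columns costs a factor $(1-p^W)^{-\ell}$. The left side of (7) is thus at most

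$$A\ell e^{-b'W}(1-p'/p)^{-\theta W}(1-p^W)^{-\ell},$$

and small enough $\theta$ and $b$ give (7).

Now work on the cylinder and take the largest odd $\ell=2m+1\le e^{bW}$. A site of the middle column lies on a crossing with probability at least $\theta/2$. In that case it can flip only after $m$ clocks have rung in order from one end of the crossing. For $\tau\le e^{bW}/10$ and large $W$, this has probability at most $q/2$. Using $C_{eq}(\tau)=\pi[(P_{\tau/2}n_x-\rho_W)^2]$, we obtain

$$\phi_{eq}(\tau)\ge\theta/4,\qquad C_{eq}(\tau)\ge\theta q^2/8\qquad(\tau\le e^{bW}/10). \tag{8}$$

On a cylinder, jamming thus appears as a plateau whose duration is at least exponential in the width.

## V. Out of equilibrium relaxation

### A. Quench from an unblocked state to any $p$: decorrelation

**Theorem 1.** *Let $W\ge3$ and $0<p<1$. Start the dynamics on the cylinder from a law that is invariant under horizontal translations and almost surely unblocked. Then, for every local function $g$,*

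$$\big\langle\,|P_tg(\eta(0))-\pi(g)|\,\big\rangle\longrightarrow0. \tag{9}$$

*In particular $\rho(t)\to\rho_W$. For every $t_w$, both $C(t,t_w)$ and $\phi(t,t_w)$ tend to zero as $t\to\infty$.*

The assumption of being unblocked is necessary, since a blocked particle never flips.

*Step 1: unblocking remains possible at distance of order $t$.* Let $u(k)$ be the initial probability that no column in a window of $k$ columns can be emptied, the outside being treated as occupied. A given column can be emptied using finitely many sites, so $u(k)\to0$.

Give $J$ and $B$ length $3k$ each. We claim that

$$\mathbb P(\eta(t)\notin G)\le u(k)+kWe^{-k}\qquad(k\ge60t). \tag{10}$$

Empty $\eta(t)$ as far as possible inside $J$, with occupied outside, and call $Z\subset J$ the resulting set of vacancies. Suppose that $x\in J\setminus Z$ is empty at a time $s\le t$. It is occupied at time $t$, so it is filled at some ring $s'\in(s,t]$.

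The four vacancies that allow this flip cannot all belong to $Z$, for then $x$ would belong to $Z$. Hence a neighbour of $x$ that is not in $Z$ is empty at time $s'$. Repeating the argument produces a path of successive rings that continues until it leaves $J$.

A path starting in the middle third of $J$ needs at least $k$ rings to leave. By (F3), except with probability $kWe^{-k}$, all the initial vacancies of the middle third therefore belong to $Z$. Since $Z$ is closed under the emptying rule, it also contains every site that these vacancies can empty. This proves (10).

Letting $k\to\infty$ and using (F2), we also see that $\eta(t)$ is almost surely unblocked.

*Step 2: a differential inequality for the free energy.* Cut $N$ columns from the initial state, close them into a torus, and apply a uniform random horizontal shift. For $N>6k$, the bound (10) remains valid with an additional term $k/N$, which accounts for the seam.

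We use two inequalities for the product measure $\pi$:

$$3k\,\mathrm{Ent}\,f\le\sum_B\pi(\mathrm{Ent}_Bf),\qquad
\mathrm{Ent}_Bf\le(2+3k\ln\kappa^{-1})\,\mathrm{Var}_B\sqrt f. \tag{11}$$

The sum runs over the $N$ translates of $B$.

The first is Shearer's inequality. To check it, expand both sides column by column with the chain rule. Conditioning on more columns can only increase a conditional relative entropy, and each column belongs to $3k$ blocks.

The second follows from the logarithmic Sobolev inequality for complete resampling. For a measure with smallest atom $\pi_*$, its constant is at most $2+\ln(1/\pi_*)$ [16, Theorem A.1].

The event $G$ does not depend on the state of $B$. We use (6) on $G$, and $\mathrm{Var}_B\sqrt f\le\pi_B(f)$ on its complement, to get

$$\big\langle\pi(\mathrm{Var}_B\sqrt{f_t})\big\rangle\le\gamma^{-1}\big\langle\mathcal D_{J\cup B}(\sqrt{f_t})\big\rangle+\mathbb P(\eta(t)\notin G).$$

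Each site belongs to $6k$ translates of $J\cup B$. Summing over translates and using (2) and (11) gives

$$h(t)\le(1+\ln\kappa^{-1})\left[\frac{3k}{2\gamma}\,\sigma(t)+u(k)+kWe^{-k}+\frac kN\right]. \tag{12}$$

Now choose $k=\lceil60t\rceil$, with $t\ge1$. There are a constant $a=a(p,W)>0$ and a bounded function $\varepsilon(t)\to0$, both independent of $N$, such that

$$a\,h(t)+t\,h'(t)\le\varepsilon(t)+t/N.$$

Multiplying by $t^{a-1}$ and integrating, we find

$$\limsup_{N\to\infty}h(t)\le\bar h(t):=t^{-a}\left[h_0+\int_1^t s^{a-1}\varepsilon(s)\,ds\right]. \tag{13}$$

Since $\varepsilon(t)\to0$, also $\bar h(t)\to0$.

*Step 3: return to the cylinder.* At fixed $t$, fact (F3) shows that local marginals on the torus converge to those on the cylinder as $N\to\infty$. By (3), on the cylinder,

$$S_n(t)\le nW\bar h(t)\qquad\text{for all }n. \tag{14}$$

Pinsker's inequality now gives (9).

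The law at time $t_w$ satisfies the assumptions of the theorem, by Step 1. Applying (9) to it gives $C(t,t_w)\to0$.

By (F3), the probability of no flip during a time $\tau$ is a continuous function of the starting configuration. Therefore, for $t\ge t_w$,

$$\phi(t+\tau,t_w)\le\phi(t+\tau,t)\xrightarrow[t\to\infty]{}\phi_{eq}(\tau).$$

Letting $\tau\to\infty$ completes the proof. ∎

The same continuity shows that, at fixed lag, $C$ and $\phi$ converge to their equilibrium forms as $t_w\to\infty$. For $p>p_c$ and large $W$, an old enough system thus exhibits the plateau (8). No plateau in $C$ was resolved at the times simulated in [4].

### B. Quench from an uncorrelated state: exponential approach

**Theorem 2.** *Suppose in addition that the initial columns are independent and identically distributed, and empty with positive probability. This includes the empty state. Then there is $c>0$ such that, for every local $g$ and some constant $A_g$,*

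$$|\langle g(\eta(t))\rangle-\pi(g)|\le A_ge^{-ct}.$$

In one dimension, a spectral gap gives exponential relaxation from states close enough to equilibrium [5]. We show that (14) brings the system sufficiently close, using the blowing-up method of information theory [17].

*Step 1: rare events become rare.* We claim that for each $\lambda>0$ there are $s,c'>0$ such that, for all large $n$ and every event $E$ depending on $n$ consecutive columns,

$$\pi(E)\le e^{-\lambda n}\quad\Longrightarrow\quad\mathbb P(\eta(s)\in E)\le e^{-c'n}. \tag{15}$$

Let $E'$ consist of the configurations that differ from a member of $E$ in at most $\delta n$ columns. For small $\delta$,

$$\pi(E')\le\binom n{\lfloor\delta n\rfloor}\kappa^{-\delta n}\pi(E)\le e^{-\lambda n/2}.$$

Fix $s$ with $W\bar h(s)\le\lambda/10$. By (4) and (14), $\mathbb P(\eta(s)\in E')\le1/4$ for large $n$.

Let $\xi_i$ collect the initial state of column $i$ and its rings and coin tosses up to time $s$. These variables are independent. A column is *silent* if none of its clocks rings, which has probability $e^{-Ws}$.

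Call column $i$ *shielded* if it has a silent column within distance $r$ on each side. Its state at time $s$ is then determined by $\xi_{i-r},\dots,\xi_{i+r}$. Choose $r$ with $2(1-e^{-Ws})^r\le\delta/8$. By Markov's inequality, with probability at least $3/4$ our window has at most $\delta n/2$ unshielded columns.

Consider the $n+2r$ variables of the window enlarged by $r$ on each side. Let $d$ be the least number of them that must be changed to realize $\eta(s)\in E$, the variables outside being chosen freely. If $E$ cannot be realized, there is nothing to prove.

Each change affects at most $2r+1$ shielded columns. So if $d\le\delta n/(4r+2)$ and at most $\delta n/2$ columns are unshielded, then $\eta(s)\in E'$. Consequently

$$\mathbb P\big(d\le\delta n/(4r+2)\big)\le\tfrac14+\tfrac14,\qquad\text{so}\qquad\langle d\rangle\ge\frac{\delta n}{8r+4}.$$

Changing one variable changes $d$ by at most one. The bounded-difference inequality [18] gives

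$$\mathbb P(\eta(s)\in E)\le\mathbb P(d=0)\le\exp\left[-\frac{2\langle d\rangle^2}{n+2r}\right],$$

which proves (15).

*Step 2: use of the gap.* Assume $\pi(g)=0$ and $|g|\le1$. By (F3), for large $t$ the function $P_tg$ is uniformly within $A_ge^{-t}$ of a function $\tilde g$ of $n=\lceil130t\rceil$ consecutive columns. The gap gives $\pi(\tilde g^2)=O(e^{-2\gamma t})$.

The event $E=\{|\tilde g|>e^{-\gamma t/2}\}$ therefore has $\pi(E)=O(e^{-\gamma t})$. For large $t$ this is below $e^{-\lambda n}$, with $\lambda=\gamma/200$. By (15),

$$|\langle g(\eta(s+t))\rangle|\le A_ge^{-t}+e^{-\gamma t/2}+2e^{-c'n}.$$

Since $s$ is fixed, the theorem follows. ∎

Theorems 1 and 2 use only finite-range monotone rules, the product form of $\pi$, and the propagation property (F2). Consider any homogeneous kinetically constrained model on $\mathbb Z$ that has a rule lying on one side of the updated site. After a reflection if necessary, (F2) holds with columns replaced by blocks as long as the interaction range, all block states being allowed. Only the numerical constants in (F3) change.

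The remaining models on $\mathbb Z$ have finite blocked clusters and no ergodic phase at $p>0$. Both parts of Conjecture 7.29 of [2] therefore hold in one dimension, including for the FA chain at every temperature.

### C. Quench from $p_0=0$ to $p>p_c$: coarsening

The constants above depend on $W$. The next result has constants independent of both sides of the sample.

**Theorem 3.** *For $p>p_c$ there are $b,c>0$ and $W_0$, depending only on $p$, with the following property. On any $N\times W$ torus with $W\ge W_0$, the quench from the empty state satisfies*

$$h(t)\ge\frac ct,\qquad \frac1t\int_0^th(s)^{3/2}\,ds\ge c\,t^{-3/4}, \tag{16}$$

*for all $1\le t\le c\min(N,e^{bW})$.*

For square samples this time window grows without bound with the size. The second inequality rules out any size-independent estimate $h(t)=O(t^{-\nu})$ with $\nu>1/2$.

*Step 1: a coarsening length.* For an integer $K\ge1$, define

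$$\Psi_K(\eta)=\max_\Gamma\sum_{\omega\in\Gamma}(|\omega|-K),\qquad\psi_K(t)=\frac{\langle\Psi_K(\eta(t))\rangle}{NW}.$$

The maximum is over families $\Gamma$ of disjoint chains, the empty family included, and $|\omega|$ is the number of sites of $\omega$. Functionals of this kind appear in the Greene–Kleitman theory of partial orders [19].

Let $L(t)$ be the largest $K$ with $\psi_K(t)\ge\theta/8$, or zero if there is none. It measures how far chains run before vacancies interrupt them.

*Step 2: a low free energy requires long chains.* Let $\ell$ be even, with

$$2\le\ell\le\min\{N,\ e^{bW},\ b/(8h(t))\}.$$

By (3), $S_\ell\le2\ell Wh\le bW/4$. Equations (4) and (7) then give $\mathbb P(X_\ell\ge\theta W)\ge1/2$ for large $W$.

The torus contains at least $N/(2\ell)$ disjoint windows of length $\ell$. Each crossing of one of them contributes $\ell/2$ to $\Psi_{\ell/2}$. Hence $\psi_{\ell/2}\ge\theta/8$, and

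$$\min\{N,\ e^{bW},\ b/(8h(t))\}\le2L(t)+2. \tag{17}$$

*Step 3: growing chains requires dissipation.* For each configuration, fix an optimal family whose chains all have more than $K$ sites. It contains at most $NW/K$ chains.

A free particle is either outside this family or at the end of one of its chains. An allowed removal therefore lowers $\Psi_K$ by zero or one, and at most $2NW/K$ removals lower it.

Let $j_+$ and $j_-$ be the mean rates per site of the flips that raise and lower $\Psi_K$. Then $\psi_K'=j_+-j_-$ and $j_-\le2/K$. These two sets of transitions are the reverses of one another. The log-sum inequality, applied to their contribution to the entropy production, gives

$$\sigma\ge(j_+-j_-)\ln\frac{j_+}{j_-}\ge\psi_K'\ln\Big(1+\frac{K\psi_K'}2\Big)\qquad\text{when }\psi_K'>0.$$

Fix $\Lambda>1$. If the argument of the last logarithm exceeds $\Lambda$, then $\psi_K'\le\sigma/\ln\Lambda$. Otherwise, $\ln(1+y)\ge y/(1+y)$ gives $\sigma\ge K(\psi_K')^2/(2\Lambda)$. In all cases,

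$$\psi_K'\le\sqrt{2\Lambda\sigma/K}+\sigma/\ln\Lambda.$$

Choose $\ln\Lambda=16h_0/\theta$ and put $Y(t)=\int_0^t\sqrt{\sigma(s)}\,ds$. Since $\psi_K(0)=0$ and $\int_0^t\sigma\le h_0$, integration gives $\psi_K\le\sqrt{2\Lambda/K}\,Y+\theta/16$. Therefore

$$L(t)\le512\,\Lambda\,\theta^{-2}\,Y(t)^2. \tag{18}$$

*Step 4: the two bounds combined.* The Cauchy–Schwarz inequality gives $Y^2\le h_0t$. For $c$ small enough, the right side of (17) is thus smaller than both $N$ and $e^{bW}$ throughout the stated time window. Equations (17) and (18) reduce to

$$h(t)\,[1+Y(t)^2]\ge c_1, \tag{19}$$

with $c_1=c_1(p)>0$. This yields the first inequality in (16).

For the second, set $I=\int_0^th^{3/2}$. Cauchy–Schwarz and the monotonicity of $h$ give

$$Y^2\le I\int_0^t\sigma h^{-3/2}\le2I\,h(t)^{-1/2},\qquad h(t)\le(I/t)^{2/3}.$$

Substituting in (19), we get $c_1\le(I/t)^{2/3}+2I^{4/3}t^{-1/3}$. For $t\ge1$ this forces $I\ge c\,t^{1/4}$. ∎

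## VI. Conclusions

On cylinders of every width, the decorrelation scenario proposed in [4] is a theorem. At every $p$, any homogeneous unblocked state loses its memory and reaches the density (1). Taking the width to infinity afterwards gives density $p$ and the Bernoulli state of the plane, which is blocked for $p\ge p_c$. In this order of limits the dynamics reaches a jammed equilibrium through unblocked configurations only, and no lower threshold stops it.

For $p>p_c$ the approach is necessarily slow. On a long cylinder, the free energy stays above $c/t$ for a time exponential in the width. On large square samples its decay exponent cannot exceed $1/2$, the value associated with diffusing domain walls in the Ising chain. The smaller exponents measured for the density in [4] are compatible with this bound if density deficit and free energy scale together.

That scaling relation is not proved here. We also do not determine the actual exponent, and Theorem 3 does not cover $p=p_c$. The main open question is convergence on the infinite plane, for which our proof gives no bound uniform in $W$.
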